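\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\newtheorem{fcor}[fthm]{Corollary}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Par}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\sF}{\mathsf F}
\newcommand{\sa}{\mathsf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bW}{\mathbb W}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gu}{\mathfrak u}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gS}{\mathfrak S}
\newcommand{\la}{\lambda}
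\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\RInd}{\mathrm{RInd}}
\newcommand{\gmod}{\text{-}\mathsf{gmod}}

\title{Kostka polynomials of $G(\ell,1,m)$ from Bott's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato [arXiv:2404.06268] showed that the two families $K^{\pm}$ of Kostka polynomials attached to the limit symbols of $G(\ell,1,m)$ are the graded multiplicities of two mutually orthogonal families of modules over $\C G(\ell,1,m)\ltimes\C[X_1,\ldots,X_m]$. This proves a conjecture of Shoji. We give a short direct proof. Both families of modules are obtained from line bundles on spaces of flags of representations of the cyclic quiver, and their properties follow from Bott's theorem and Schur--Weyl duality. We use no affine Demazure modules, no Macdonald polynomials, and no vanishing theorem other than Bott's.
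\end{abstract}

\section*{Introduction}

The classical Kostka polynomials record graded multiplicities in two different places: in certain quotients of a polynomial ring (\cite{HS77,DP81,Tan82}), and in the sections of line bundles on the cotangent bundle of a flag variety (\cite{Bry89}). Shoji \cite{Sho01,Sho04} attached two families $K^+$ and $K^-$ of Kostka polynomials to the limit symbols of $W=G(\ell,1,m)$. He conjectured that the first description persists for $K^-$ (\cite[\S 3.13]{Sho04}). The second description was extended to $K^-$ in \cite{FI18,Hu18,Sho18}.

Kato proved Shoji's conjecture for $\ell=2$ in \cite{Kat17}, and for all $\ell$ in \cite{Kat24}, where he also proved the positivity of $K^+$. The latter proof imports modules from a parahoric Lie algebra. It depends on the stratified structure of their category (\cite{FKM23,FKMO}), and through it on affine Demazure modules and nonsymmetric Macdonald polynomials.

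Our aim is to reprove the results of \cite{Kat24} without this theory. Fix $\ell\ge2$ and $m\ge1$. Let $\Par$ be the set of $\ell$-partitions of $m$, which label the simple $W$-modules $L_\la$. Put
$$A=A^-:=\C W\ltimes\C[X_1,\ldots,X_m],\qquad \deg X_k=1,$$
and let $A^+$ be the opposite algebra.

\begin{fthm}[$\doteq$ Theorems \ref{thm:mod}, \ref{thm:id} + Corollary \ref{cor:orth} + Proposition \ref{prop:emb}]\label{fthm:main}
There are finite-dimensional graded $A^{\pm}$-modules $M^{\pm}_\mu$ $(\mu\in\Par)$ such that:
\begin{enumerate}
\item $M^{\pm}_\mu$ has the simple head $L_\mu$, and $M^-_\mu$ has a simple socle;
\item $\Tor^A_\bullet(M^+_\la,M^-_\mu)=0$ whenever $\la\ne\mu$;
\item $[M^{\pm}_\mu:L_\la]_q=K^{\pm}_{\la\mu}(q)$ for all $\la,\mu\in\Par$.
\end{enumerate}
In particular, $K^+_{\la\mu}$ and $K^-_{\la\mu}$ belong to $\Z_{\ge0}[q]$.
\end{fthm}

\begin{fcor}[$\doteq$ Corollary \ref{cor:Shoji}]\label{fcor:Shoji}
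The module $M^-_\mu$ is the span of all derivatives of the Specht polynomials of shape $\mu$. Up to a grading shift, its dual is the smallest graded $A$-module quotient of $\C[X_1,\ldots,X_m]$ that contains $L_\mu^*$. Hence Shoji's conjecture holds.
\end{fcor}

These are the main results of \cite{Kat24}, and properties 2) and 3) determine the modules (Remark \ref{rem:unique}). In \cite{Kat24} they are expressed through the following equivalence. We do not need it for Theorem \ref{fthm:main}, but we include a short proof so that the original formulation is recovered as well (Corollary \ref{cor:Kato}).

\begin{fthm}[$\doteq$ Theorem \ref{thm:SW}]\label{fthm:SW}
The category of finitely generated graded $A$-modules is equivalent to the category of polynomial modules of degree $m$ over a parahoric Lie algebra.
\end{fthm}

The proof of Theorem \ref{fthm:main} runs as follows. We write down a complex of $A^{\pm}$-modules that is a derived push-forward, and hence has no cohomology in negative degrees. Bott's theorem shows that its composition factors are $\le\mu$ and that its syzygies are $\ge\mu$, for a total order on $\Par$. The head of its top cohomology obeys both bounds, so it is $L_\mu$. Thus the complex is a module with a simple head. The same two bounds give the orthogonality.

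Several ingredients have earlier sources. For the sign $-$, our complex is essentially the line bundle of Finkelberg--Ionov \cite{FI18} on Lusztig's convolution diagram \cite{Lus91}; parabolic variants are studied in \cite{OS22}. Evaluating sections at a regular nilpotent element is an idea of Brylinski \cite{Bry89}. Computing syzygies by Koszul complexes and Bott's theorem is the method of \cite{Wey03}. The use of two opposite triangularities follows the pattern of Bezrukavnikov's quasi-exceptional sets \cite{Bez03}. The passage from orthogonality to Kostka polynomials is that of \cite{Kat15}, and Lemma \ref{lem:Specht} is a form of an argument in \cite{Kat24}. What appears to be new is the complex for the sign $+$, together with the two estimates on syzygies (Propositions \ref{prop:plus} and \ref{prop:minus}).

Section one fixes the notation and collects the standard tools. Section two constructs the complexes and proves the two bounds. Theorem \ref{fthm:main} and Corollary \ref{fcor:Shoji} are deduced in section three, and Theorem \ref{fthm:SW} is proved in section four. Section five works out some examples.

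\section{Preliminaries}

The ground field is $\C$. A \emph{color} is an element of $\Z/\ell\Z$, and the color of an integer is its residue. The sign $\equiv$ means congruence modulo $\ell$. We put $\delta_{c,e}=1$ if $c\equiv e$, and $\delta_{c,e}=0$ otherwise. The word \emph{degree} alone refers to the internal grading, and $[M:L]_q$ denotes a graded multiplicity.

\subsection{Partitions}
We record an $\ell$-partition $\mu=(\mu^{(0)},\ldots,\mu^{(\ell-1)})$ as one sequence by setting $\mu_{c+\ell i}:=\mu^{(c)}_{i+1}$. Thus $\Par$ is the set of sequences $(\mu_j)_{j\ge0}$ of nonnegative integers with sum $m$ such that $\mu_j\ge\mu_{j+\ell}$ for all $j$. The $a$-function of the limit symbols is
$$\sa(\mu):=\sum_{j\ge 0}j\mu_j.$$
We call $e$ a \emph{corner} of $\mu$ if $\mu_e>\mu_{e+\ell}$. Let $\omega_e$ be the indicator function of $\{j\mid 0\le j\le e,\ j\equiv e\}$. Then $\mu=\sum_e(\mu_e-\mu_{e+\ell})\omega_e$.

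For finitely supported sequences of integers, write $\la<\mu$ if $\la_j<\mu_j$ at the largest $j$ where they differ. This is a total order, and it is compatible with addition. For $\la,\mu\in\Par$, write $\la\preceq\mu$ if $\la_0+\cdots+\la_p\ge\mu_0+\cdots+\mu_p$ for all $p$. Looking at the tail sums, we see that
\begin{equation}\label{eqn:orders}
\la\prec\mu\quad\Longrightarrow\quad\la<\mu\ \text{ and }\ \sa(\la)<\sa(\mu).
\end{equation}

\subsection{The algebras $A^{\pm}$}
Write $W=\gS_m\ltimes\Gamma^m$, where $\Gamma$ is cyclic of order $\ell$, and fix a faithful character $\chi$ of $\Gamma$. A vector in a $W$-module has color $\bc=(c_1,\ldots,c_m)$ if $\Gamma^m$ acts on it by $\chi^{c_1}\boxtimes\cdots\boxtimes\chi^{c_m}$. The simple module $L_\mu$ is induced from the outer product of the Specht modules of the $\mu^{(c)}$, where the $c$-th one is twisted by $\chi^c$. A single row labels the trivial Specht module. We have $L_\mu^*\cong L_{\mu^\vee}$, where $(\mu^\vee)^{(c)}:=\mu^{(-c)}$.

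Put $\C[X]:=\C[X_1,\ldots,X_m]$. Let $A^{\pm}=\C W\ltimes\C[X]$ be the graded algebra in which $\gS_m$ permutes the variables and $X_k$ adds $\pm1$ to the $k$-th color. Set $A:=A^-$. There is an anti-isomorphism $A^+\to A^-$ that fixes $\Gamma^m$ and the $X_k$ and inverts the elements of $\gS_m$. It lets us view $A^+$-modules as right $A$-modules. With this convention, $L_\la\otimes_{\C W}L_\mu$ is $\C$ for $\la=\mu$ and zero otherwise.

We view $L_\mu$ as an $A^{\pm}$-module in degree $0$. Its projective cover is $P^{\pm}_\mu:=\C[X]\otimes L_\mu$. The $i$-th term of the minimal projective resolution of a finitely generated graded module $M$ is $\C[X]\otimes\Tor_i^{\C[X]}(\C,M)$.

\subsection{The Lusztig--Shoji algorithm}
Put $\Omega_{\la\mu}:=[P^-_\la:L_\mu]_q$. The Kostka polynomials attached to the limit symbols (\cite{Sho01,Sho04}, normalized as in \cite{Kat15,Kat24}) are the entries of the matrices $K^{\pm}$ over $\mathbb Q(\!(q)\!)$ that solve
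\begin{equation}\label{eqn:LS}
K^+\cdot\Lambda\cdot{}^{\mathtt t}K^-=\Omega
\end{equation}
subject to the following conditions. If $\sa(\la)\ge\sa(\mu)$, then $K^{\pm}_{\la\mu}$ is $1$ for $\la=\mu$ and $0$ otherwise. If $\sa(\la)\ne\sa(\mu)$, then $\Lambda_{\la\mu}=0$. The matrix $\Omega$ is the identity modulo $q$, so it is invertible. Hence there is at most one solution, by the uniqueness of block triangular factorizations.

Our labels are Shoji's. Those of \cite{Kat24} are obtained by conjugating each component and, for $K^+$, by applying $\vee$ to both indices.

\subsection{The cyclic quiver}
Fix a sign $\pm$. For a finite interval $I\subset\Z_{\ge0}$, let $V=V_I$ be the vector space with basis $\{v_j\}_{j\in I}$. Let $V_c$ be the span of the $v_j$ of color $c$. We set
$$G:=\prod_c GL(V_c),\qquad E:=\{T\in\End(V)\mid TV_c\subset V_{c\mp1}\text{ for all }c\},\qquad R:=\C[E].$$
Define coordinates on $E$ by $Tv_i=\sum_jt_{ij}v_j$. The function $t_{ij}$, where $i\equiv j\pm1$, has degree $1$ and weight $\ve_i-\ve_j$. A weight $\ka\in\Z^I$ is dominant if $\ka_j\ge\ka_{j+\ell}$ whenever both entries are defined. In that case $V(\ka)$ is the simple $G$-module of highest weight $\ka$. We call $\ka$ \emph{polynomial} if all its entries are nonnegative, and we extend weights by zero outside $I$.

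Let $\cD_I$ be the bounded derived category of finitely generated graded $G$-equivariant $R$-modules. For $\cF\in\cD_I$, put $\Tor\,\cF:=H^\bullet(\C\otimes^L_R\cF)$. We call $\ka$ a \emph{constituent} of $\cF$ if $V(\ka)$ occurs in $H^\bullet(\cF)$, and a \emph{syzygy} of $\cF$ if it occurs in $\Tor\,\cF$. The minimal free resolution of $\cF$ consists of shifts of the modules $R\otimes V(\ka)$, where $\ka$ runs through the syzygies.

Put $p_k(T):=\mathrm{tr}\,T^{k\ell}$ and $\cN_I:=R/(p_1,p_2,\ldots)$.

\begin{lem}\label{lem:nil}
We have $\cN_I^G=\C$, and $0$ is the only syzygy of $\cN_I$.
\end{lem}

\begin{proof}
By the first fundamental theorem of invariant theory, $R^G$ is generated by the functions $\mathrm{tr}(T^{k\ell}|_{V_c})=p_k/\ell$. Choosing $c$ with $h:=\dim V_c$ minimal, we see that $p_1,\ldots,p_h$ suffice. Take $h$ disjoint runs of $\ell$ consecutive basis vectors. Let $T$ be $z_i$ times the cyclic permutation on the $i$-th run, and zero on the remaining vectors. On this $h$-dimensional subspace of $E$ we have $p_k=\ell\sum_iz_i^{k\ell}$, so $p_1,\ldots,p_h$ have only the trivial common zero there. Hence they form a regular sequence in $R$, and their Koszul complex resolves $\cN_I$.
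\end{proof}

For a graded $G$-equivariant $R$-module $\cF$, we set
$$\sF(\cF):=\Hom_G(V^{\otimes m},\cF).$$
This is a graded $A^{\pm}$-module. The group $\gS_m$ permutes the tensor factors, and the maps supported on $V_{c_1}\otimes\cdots\otimes V_{c_m}$ have color $\bc$. The element $X_k$ acts by precomposition with $T$ in the $k$-th factor:
$$(X_k\phi)(\cdots\otimes v_i\otimes\cdots):=\sum_jt_{ij}\,\phi(\cdots\otimes v_j\otimes\cdots).$$
The functor $\sF$ is exact. Suppose that $I$ begins at $0$. By Schur--Weyl duality for each $GL(V_c)$, we have $\sF(V(\ka))\cong L_\ka$ if $\ka\in\Par$, and $\sF(V(\ka))=0$ otherwise.

\begin{lem}\label{lem:stable}
Let $I$ begin at $0$, and assume $\dim V_c\ge m+d$ for all $c$. For each $\ka\in\Par$, the natural map
$$\C[p_1,p_2,\ldots]\otimes P^{\pm}_\ka\longrightarrow\sF(R\otimes V(\ka))$$
is bijective in degrees $\le d$. Here the $p_k$ on the left are free variables of degree $k\ell$.
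\end{lem}

\begin{proof}
The map $\C[p_1,p_2,\ldots]\otimes\C[X]\otimes\sF(U)\to\sF(R\otimes U)$ is natural in the $G$-module $U$. Since $V(\ka)$ is a summand of $V^{\otimes m}$, we may take $U=V^{\otimes m}$. The part of the target in degree $i\le d$ is then
$$\bigl(\End(V^{\otimes m})\otimes(E^*)^{\otimes i}\bigr)^{G\times\gS_i}.$$
By Schur--Weyl duality, $\End_G(V^{\otimes(m+i)})$ has a basis of permutations of $m+i$ letters with colored strands. The $G$-invariants above are spanned by those basis elements whose color changes by $\pm 1$ at each of the last $i$ letters, and $\gS_i$ permutes them. Such a colored permutation decomposes into $m$ paths and some closed cycles through the last $i$ letters. Its $\gS_i$-orbit is therefore specified by a colored permutation $w$ of $m$ letters, the lengths $\alpha_1,\ldots,\alpha_m$ of the paths, and the multiset $\{k_1\ell,k_2\ell,\ldots\}$ of the lengths of the cycles. The orbit sum is a nonzero multiple of the image of $p_{k_1}p_{k_2}\cdots\otimes X^\alpha\otimes w$. So the map sends a basis to a basis.
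\end{proof}

\subsection{Recollections on Bott's theorem}\label{subsec:Bott}
Split $I$ into an initial interval $I'$ and a final interval $I''$, and use primes for the objects attached to them. Let $P\subset G$ be the stabilizer of $V''$; its Levi factor is $G'\times G''$. Put
$$\rho_j:=\#\{i\in I\mid i>j,\ i\equiv j\}\qquad(j\in I).$$
If $\la\in\Z^I$ and $\la+\rho$ has distinct entries in each color, we call $\la$ \emph{regular}. We then define the dominant weight $\bar\la$ by requiring that $\bar\la+\rho$ be the decreasing rearrangement of $\la+\rho$ in each color. Note that
\begin{equation}\label{eqn:poly}
\bar\la\text{ is polynomial}\quad\Longleftrightarrow\quad\text{all entries of }\la+\rho\text{ are nonnegative.}
\end{equation}

\begin{thm}[Bott \cite{Bot57}, see \cite{Wey03} Chapter 4]\label{thm:Bott}
Let $U$ be the simple $P$-module of highest weight $\la$. If $\la$ is not regular, then $\RInd_P^GU=0$. Otherwise $\RInd_P^GU$ is $V(\bar\la)$ placed in a single cohomological degree, which is $0$ if $\la=\bar\la$. \hfill$\Box$
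\end{thm}

Put $\bar E:=\{T\in E\mid TV''\subset V''\}$, and consider the $G'\times G''$-modules
$$\gu:=\langle t_{ij}\mid i\in I'',\ j\in I'\rangle,\qquad\gd:=\langle t_{ij}\mid i\in I',\ j\in I''\rangle.$$
Then $\C[\bar E]=R/(\gu)=R'\otimes R''\otimes\Sym\,\gd$. For $\cF'\in\cD_{I'}$ and $\cF''\in\cD_{I''}$, we define
$$\cF'*\cF'':=\RInd_P^G\bigl(\C[\bar E]\otimes_{R'\otimes R''}(\cF'\boxtimes\cF'')\bigr).$$
This is a push-forward along the proper map $G\times^P\bar E\to E$, so it lies in $\cD_I$. By the transitivity of induction and the tensor identity (\cite[Part I, Chapter 4]{Jan03}), the product $*$ is associative and commutes with twisting by characters of $G$.

\begin{lem}\label{lem:syz}
Each syzygy of $\cF'*\cF''$ has the form $\bar\la$, where $\la$ is a regular highest weight of the $G'\times G''$-module
\begin{equation}\label{eqn:syz}
(\Tor\,\cF'\boxtimes\Tor\,\cF'')\otimes{\textstyle\bigwedge^\bullet}\gu
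\end{equation}
that occurs in the same degree.
\end{lem}

\begin{proof}
Compute $\C\otimes^L_R-$ by the Koszul complex of $E^*$. By the tensor identity, it commutes with $\RInd_P^G$. The complex being induced is $(\cF'\boxtimes\cF'')\otimes\Sym\,\gd$, with $\gu$ acting by zero. Since $R=R'\otimes R''\otimes\Sym\,\gd\otimes\Sym\,\gu$, its Koszul homology is (\ref{eqn:syz}) as a $G'\times G''$-module. Filter this homology by simple $P$-modules and apply Theorem \ref{thm:Bott}.
\end{proof}

\begin{lem}\label{lem:const}
Let $\cF'\in\cD_{I'}$, and let $\ka$ be a polynomial dominant weight of $G$. For each $i$, the multiplicity $[H^i(\cF'*\cN_{I''}):V(\ka)]_q$ equals $[H^i(\cF'):V(\ka|_{I'})]_q$ if $\ka$ vanishes on $I''$, and it is zero otherwise.
\end{lem}

\begin{proof}
Let $\la$ be a regular highest weight of $(H^i(\cF')\boxtimes\cN_{I''})\otimes\Sym^k\gd$ such that $\bar\la$ is polynomial. The weight $\la|_{I''}$ is dominant, and $\rho$ vanishes at the last index of each color. So $\la|_{I''}$ is polynomial by (\ref{eqn:poly}). Its entries sum to $-k$, so $k=0$ and $\la|_{I''}=0$. By Lemma \ref{lem:nil}, only the constants of $\cN_{I''}$ contribute.

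In color $c$, the entries of $\la+\rho$ on $I''$ are now $0,1,\ldots,\dim V''_c-1$. By regularity and (\ref{eqn:poly}), those on $I'$ are larger. Hence $\la|_{I'}$ is polynomial and $\la=\bar\la$. By Theorem \ref{thm:Bott}, each polynomial constituent of $H^i(\cF')$ thus contributes once, without cohomological shift, and nothing else contributes to a polynomial weight.
\end{proof}

\section{Two complexes on the cyclic quiver}

Fix $\mu\in\Par$, a sign $\pm$, and an integer $N\ge1$. We choose integers
$$-1=e_0<e_1<\cdots<e_r<e_{r+1}=e_r+N\ell,$$
where $e_r$ is the largest corner of $\mu$, as follows:
\begin{itemize}
\item for the sign $+$, the numbers $e_1,\ldots,e_r$ are the corners of $\mu$;
\item for the sign $-$, they are all the integers $0,1,\ldots,e_r$.
\end{itemize}
For $1\le b\le r+1$, put
$$I_b:=(e_{b-1},e_b],\qquad n_b:=\mu_{e_b}-\mu_{e_b+\ell},\qquad\mu^b:=n_1\omega_{e_1}+\cdots+n_b\omega_{e_b}.$$
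Thus $\mu^r=\mu^{r+1}=\mu$. The weight $\omega_{e_b}$ is a determinant character of the group attached to $[0,e_b]$. Starting from $\cK_0:=\C$, we define
\begin{equation}\label{eqn:rec}
\cK_b:=(\cK_{b-1}*\cN_{I_b})\otimes\C_{n_b\omega_{e_b}}\in\cD_{[0,e_b]},\qquad\cK^{\pm}_\mu:=\cK_{r+1}.
\end{equation}

From now on $V$, $G$, $E$ and $R$ refer to $[0,e_{r+1}]$ unless stated otherwise. On each $I_b$, the weight $\mu$ is constant in each color. By the associativity of $*$, we have
\begin{equation}\label{eqn:onestep}
\cK^{\pm}_\mu=(\cN_{I_1}\otimes\C_{\mu|_{I_1}})*\cdots*(\cN_{I_{r+1}}\otimes\C_{\mu|_{I_{r+1}}})=\RInd_Q^G(\C[Z]\otimes\C_\mu).
\end{equation}
Here $Q\subset G$ is the stabilizer of the flag $\{V_{(e_b,e_{r+1}]}\}_b$. The subscheme $Z\subset E$ consists of the operators that preserve this flag and whose diagonal blocks are zeros of all the $p_k$. In particular, $\cK^{\pm}_\mu$ has no cohomology in negative cohomological degrees, and all its internal degrees are nonnegative. All its constituents and syzygies have sum $m$.

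\begin{prop}\label{prop:upper}
The graded $W$-module $H^\bullet\sF(\cK^{\pm}_\mu)$ is finite-dimensional and independent of $N$. It contains $L_\mu$ exactly once, in $H^0$ and in degree $0$. Every other $L_\la$ that it contains satisfies $\la<\mu$.
\end{prop}

\begin{proof}
The module $H^\bullet(\cK^{\pm}_\mu)$ is finitely generated over $R$, so its multiplicity spaces are finitely generated over $R^G$ by Hilbert's theorem. They are finite-dimensional because every $p_k$ vanishes on $Z$. Independence of $N$ follows from Lemma \ref{lem:const}, since $n_{r+1}=0$.

We show by induction on $b$ that each polynomial constituent $\ka$ of $\cK_b$ satisfies $\ka\le\mu^b$, and that $\mu^b$ occurs once, in $H^0$ and in degree $0$. The last entry of $\mu^b$ on $[0,e_b]$ is $n_b$. So if $\ka_{e_b}<n_b$, then $\ka<\mu^b$. Otherwise $\ka-n_b\omega_{e_b}$ is polynomial. By Lemma \ref{lem:const}, it occurs in $\cK_{b-1}$ exactly as $\ka$ occurs in $\cK_b$, and the induction hypothesis applies.
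\end{proof}

\begin{prop}\label{prop:plus}
Every syzygy $\ka$ of $\cK^+_\mu$ is polynomial and satisfies $\ka\ge\mu$.
\end{prop}

\begin{proof}
We show by induction that the syzygies of $\cK_b$ are polynomial and $\ge\mu^b$. The case $b=1$ is Lemma \ref{lem:nil}. For $b>1$, put $e:=e_{b-1}$, $I':=[0,e]$ and $I'':=I_b$. Put $d_c:=\dim V''_c$. Since $I''$ is an interval that begins at $e+1$, we have
\begin{equation}\label{eqn:dims}
d_{c+1}\le d_c+\delta_{c,e}.
\end{equation}

Let $\ka$ be a syzygy of $\cK_{b-1}$, and let $\la$ be a regular highest weight of $V(\ka)\otimes\bigwedge^\bullet\gu$. We claim that $\bar\la$ is polynomial, and that it either equals $\ka$ or has a nonzero entry on $I''$. In both cases $\bar\la\ge\mu^{b-1}$. So the claim completes the induction, by Lemmas \ref{lem:nil} and \ref{lem:syz} and by (\ref{eqn:rec}).

Since $\ka\ge\mu^{b-1}$ and $e$ is a corner, we have $\ka_e\ge n_{b-1}\ge1$. Hence every weight of $V(\ka)$ has entries $\ge\delta_{c,e}$ in color $c$. The weight $\la$ is the sum of such a weight and of distinct weights $\ve_i-\ve_j$ with $i\in I''$, $j\in I'$ and $i\equiv j+1$. In particular $\la|_{I''}$ is polynomial. Let $l_c\le d_c$ be the number of its nonzero entries of color $c$. An index $j\in I'$ of color $c$ appears in at most $l_{c+1}$ of the weights $\ve_i-\ve_j$, and $\rho_j\ge d_c$. Therefore
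\begin{equation}\label{eqn:est}
(\la+\rho)_j\ge d_c+\delta_{c,e}-l_{c+1}\qquad(j\in I',\ j\equiv c).
\end{equation}
The right side is nonnegative by (\ref{eqn:dims}). So $\bar\la$ is polynomial by (\ref{eqn:poly}).

Suppose that $\bar\la$ vanishes on $I''$. Then $0,1,\ldots,d_c-1$ all occur among the entries of $\la+\rho$ of color $c$. Let $c$ be a color with $l_c\ge1$. The number $d_c-l_c$ does not occur on $I''$: as $\la|_{I''}$ is dominant, its $l_c$ nonzero entries give larger numbers and its zero entries give smaller ones. So it occurs on $I'$, and (\ref{eqn:est}) yields
$$l_{c+1}\ge l_c+\delta_{c,e}.$$
Going once around the cycle of colors, we obtain $l_c\ge l_c+1$, which is absurd. Hence all $l_c$ vanish. Thus $\la$ comes from $\bigwedge^0\gu$, and $\bar\la=\ka$.
\end{proof}

\begin{prop}\label{prop:minus}
Every syzygy $\ka$ of $\cK^-_\mu$ that occurs in a degree $\le N$ is polynomial and satisfies $\ka\succeq\mu$.
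\end{prop}

\begin{proof}
For $b\le r$, the interval $I_b$ is a single point and $\cN_{I_b}=\C$. So $\cK^-_\mu=\cF_0$, where
$$\cF_j:=\C_{\mu_j}*\C_{\mu_{j+1}}*\cdots*\C_{\mu_{e_r}}*\cN_{I_{r+1}}\in\cD_{[j,e_{r+1}]}.$$
We prove by descending induction on $j$ that every syzygy $\ka$ of $\cF_j$ satisfies:
\begin{enumerate}
\item[(a)] $\ka_j+\cdots+\ka_p\le\mu_j+\cdots+\mu_p$ for all $p\ge j$;
\item[(b)] $\ka_p\le\mu_p$ for $j\le p\le j+\ell-2$, and $\ka_{j+\ell-1}\le\mu_{j+\ell-1}+1$;
\item[(c)] $\ka$ is polynomial if it occurs in a degree $\le N$.
\end{enumerate}
For $j=e_r+1$, this holds by Lemma \ref{lem:nil}. For the inductive step, we shift the indices so that $j=0$.

Apply Lemma \ref{lem:syz} with $I'=\{0\}$. Here $\gu=V''_{-1}\otimes\C_{-\ve_0}$. Hence $\ka=\bar\la$, where
$$\la=(\mu_0-i)\ve_0+\nu+\xi.$$
In this formula $\nu$ is a syzygy of $\cF_1$, and $\xi$ is a sum of $i$ distinct weights $\ve_p$ with $p\equiv-1$. The degree of $\ka$ is that of $\nu$ plus $i$. Only the entry at $0$ can be out of order. So there is $u\ge0$ such that
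$$\ka_{s\ell}=\nu_{(s+1)\ell}-1\quad(0\le s<u),\qquad\ka_{u\ell}=\mu_0-i+u,$$
and $\ka_p=\nu_p+\xi_p$ at all other indices $p$.

Property (c) follows from (\ref{eqn:poly}), since $i\le N\le\rho_0$ in the degrees concerned. By (b) for $\nu$, we have $\nu_p\le\mu_p$ for $1\le p\le\ell-1$, and
\begin{equation}\label{eqn:first}
\nu_{s\ell}-1\le\nu_\ell-1\le\mu_\ell\le\mu_0\qquad(s\ge1).
\end{equation}
This gives (b) for $\ka$.

For (a), write $\Sigma_p(\nu):=\nu_1+\cdots+\nu_p$, and similarly for other weights. Choose $s$ with $(s-1)\ell\le p<s\ell$. If $u<s$, then the rearrangement takes place inside $[0,p]$, and
$$\ka_0+\Sigma_p(\ka)=\mu_0-i+\Sigma_p(\xi)+\Sigma_p(\nu)\le\mu_0+\Sigma_p(\mu).$$
If $u\ge s$, then
$$\ka_0+\Sigma_p(\ka)=\Sigma_p(\nu)+\nu_{s\ell}+\Sigma_p(\xi)-s.$$
When $p<s\ell-1$, we have $\Sigma_p(\xi)\le s-1$, so this is at most $\Sigma_p(\mu)+\mu_0$ by (\ref{eqn:first}). When $p=s\ell-1$, we have $\Sigma_p(\xi)\le s$, so it is at most
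$$\Sigma_{s\ell}(\nu)\le\Sigma_p(\mu)+\mu_{s\ell}\le\Sigma_p(\mu)+\mu_0.$$
This proves (a).
\end{proof}

\section{The modules and their Kostka polynomials}

\begin{thm}\label{thm:mod}
For $N\gg0$, the complex $\sF(\cK^{\pm}_\mu)$ has no cohomology except $M^{\pm}_\mu:=H^0\sF(\cK^{\pm}_\mu)$. This is a finite-dimensional graded $A^{\pm}$-module with the following properties:
\begin{enumerate}
\item Its head is $L_\mu$ in degree $0$, and its other composition factors $L_\la$ satisfy $\la<\mu$;
\item Every $L_\ka$ in $\Tor^{\C[X]}_\bullet(\C,M^{\pm}_\mu)$ satisfies $\ka\ge\mu$. For the sign $-$, it satisfies $\ka\succeq\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $C:=\sF(\cK^{\pm}_\mu)$. By Proposition \ref{prop:upper}, there is $d$, independent of $N$, such that $H^\bullet(C)$ lies in degrees $\le d-m$. Take $N\ge d+m$. By the Koszul complex, the cohomology of $\C\otimes^L_{\C[X]}C$ lies in degrees $\le d$, and it depends only on the part of $C$ in these degrees.

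Apply $\sF$ to the minimal free resolution of $\cK^{\pm}_\mu$. By Lemma \ref{lem:stable} and Propositions \ref{prop:plus} and \ref{prop:minus}, its terms agree in degrees $\le d$ with sums of shifts of modules $P^{\pm}_\ka$, where $\ka$ is as in 2). Here we used (\ref{eqn:orders}) for the sign $-$. Hence only these $L_\ka$ occur in the cohomology of $\C\otimes^L_{\C[X]}C$.

Let $t$ be maximal with $H^t(C)\ne0$. Then $H^t(\C\otimes^L_{\C[X]}C)$ is the head of $H^t(C)$, which is nonzero. Each $L_\ka$ in it satisfies $\ka\ge\mu$ by the above, and $\ka\le\mu$ by Proposition \ref{prop:upper}. The same proposition now shows that $t=0$ and that the head is $L_\mu$ in degree $0$. Since $H^{<0}(C)=0$, all the assertions follow.
\end{proof}

\begin{cor}\label{cor:orth}
We have $\Tor^A_\bullet(M^+_\la,M^-_\mu)=0$ for $\la\ne\mu$.
\end{cor}

\begin{proof}
Suppose $\la<\mu$. By Theorem \ref{thm:mod}, $M^-_\mu$ is resolved by modules $P^-_\ka$ with $\ka\ge\mu$. For these, $M^+_\la\otimes_AP^-_\ka=M^+_\la\otimes_{\C W}L_\ka=0$. If $\la>\mu$, resolve $M^+_\la$ instead.
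\end{proof}

We make $\C[y]=\C[y_1,\ldots,y_m]$ an $A$-module by letting $X_k$ act as $\partial/\partial y_k$ and giving $y^\alpha$ the color $\alpha\bmod\ell$. It is the restricted dual of $\C[X]$, and its socle is $\C$. Number the boxes of $\mu$ by $1,\ldots,m$, and let $\mu^{(c_k)}$ be the component containing the box $k$, where $0\le c_k<\ell$. The \emph{Specht polynomial}
$$\Delta_\mu:=\prod_ky_k^{c_k}\prod_{\substack{k<k'\\ \text{in the same column}}}(y_k^\ell-y_{k'}^\ell)$$
has degree $\sa(\mu)$.

\begin{lem}\label{lem:Specht}
If a submodule $M\subset\C[y]$ contains a copy of $L_\mu$ consisting of homogeneous polynomials of degree $i$, then $i\ge\sa(\mu)$ and $\Delta_\mu\in M$.
\end{lem}

\begin{proof}
Call a vector \emph{alternating} if it has color $(c_1,\ldots,c_m)$ and changes sign under each transposition within a column of $\mu$. The module $L_\mu$ contains a nonzero alternating vector $f$, namely a polytabloid. Every alternating polynomial has the form $\Delta_\mu g$, where $g\in\C[y_1^\ell,\ldots,y_m^\ell]$ is symmetric within each column. Write $f=\Delta_\mu g$; this shows $i\ge\sa(\mu)$.

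Let a bar denote complex conjugation of the coefficients. The polynomial $\bar g(\partial)f\in M$ is alternating of degree $\sa(\mu)$, so it is a multiple of $\Delta_\mu$. It is nonzero, because $\Delta_\mu(\partial)\bar g(\partial)f=\bar f(\partial)f>0$.
\end{proof}

\begin{prop}\label{prop:emb}
There is an isomorphism $M^-_\mu\cong A\Delta_\mu\subset\C[y]$ that sends degree $d$ to polynomials of degree $\sa(\mu)-d$. Consequently $M^-_\mu$ has a simple socle, and each of its composition factors $L_\la$ other than the head satisfies $\sa(\la)<\sa(\mu)$.
\end{prop}

\begin{proof}
By (\ref{eqn:onestep}) and Frobenius reciprocity,
$$M^-_\mu=\Hom_Q(V^{\otimes m},\C[Z]\otimes\C_\mu).$$
Put $I':=[0,e_r]$ and $I'':=I_{r+1}$. Let $\gn\subset E'$ be the space of operators that send each $v_i$ into $\langle v_j\mid j>i\rangle$, and let $B'\subset G'$ be the Borel subgroup that preserves this flag. Then $\C[Z]=\C[\gn]\otimes\Sym\,\gd\otimes\cN_{I''}$.

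The scalars of $G''$ act with nonnegative weights on $V^{\otimes m}$, and with nonpositive weights on $\C[Z]\otimes\C_\mu$. Together with $\cN_{I''}^{G''}=\C$, this shows that each $\phi\in M^-_\mu$ factors through $(V/V'')^{\otimes m}$ and takes values in $\C[\gn]\otimes\C_\mu$. Thus $\phi$ is a $B'$-equivariant polynomial map from $\gn$ to $(V'^{\otimes m})^*\otimes\C_\mu$.

Let $T_0\in\gn$ send each $v_j$ with $j<e_r$ to $v_{j+1}$. If $T\in\gn$ has all its entries $t_{j,j+1}$ nonzero, then the basis $\{T^jv_0\}_j$ shows that $T$ is $B'$-conjugate to $T_0$. So the orbit of $T_0$ is dense in $\gn$, and the map
$$\phi\longmapsto\sum_\alpha\phi(T_0)(v_{\alpha_1}\otimes\cdots\otimes v_{\alpha_m})\,\frac{y^\alpha}{\alpha!}$$
is injective. It is $A$-linear by the definition of the action on $\sF$. The monomials that do not vanish at $T_0$ are products of the $t_{j,j+1}$, which have weights $\ve_j-\ve_{j+1}$. Comparing weights, we see that an element $\phi$ of degree $d$ goes to a homogeneous polynomial of degree $\sa(\mu)-d$.

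The degree zero part of $M^-_\mu$ is its head $L_\mu$. By Lemma \ref{lem:Specht}, the image of this part contains $\Delta_\mu$. Hence the image of $M^-_\mu$ is $A\Delta_\mu$. The remaining composition factors lie in polynomial degrees $<\sa(\mu)$, so the last assertion follows from Lemma \ref{lem:Specht}.
\end{proof}

\begin{thm}\label{thm:id}
We have $[M^{\pm}_\mu:L_\la]_q=K^{\pm}_{\la\mu}(q)$ for all $\la,\mu\in\Par$.
\end{thm}

\begin{proof}
Define matrices by
$$k^{\pm}_{\la\mu}:=[M^{\pm}_\mu:L_\la]_q,\qquad\Theta_{\mu\ka}:=\sum_i(-1)^i[\Tor_i^{\C[X]}(\C,M^-_\mu):L_\ka]_q.$$
All three are the identity modulo $q$. The minimal projective resolution of $M^-_\mu$ gives ${}^{\mathtt t}k^-=\Theta\Omega$. Tensoring this resolution with $M^+_\la$ and using Corollary \ref{cor:orth}, we see that $D:=\Theta k^+$ is diagonal. Hence
$$\Omega=k^+D^{-1}\,{}^{\mathtt t}k^-.$$

It remains to check the triangularity conditions of (\ref{eqn:LS}). The diagonal entries of $k^{\pm}$ are $1$ by Theorem \ref{thm:mod} 1). The condition on $k^-$ is part of Proposition \ref{prop:emb}. By Theorem \ref{thm:mod} 2), we have $\Theta_{\la\mu}=0$ unless $\la\preceq\mu$. The same then holds for $k^+=\Theta^{-1}D$, and (\ref{eqn:orders}) gives the condition on $k^+$. By the uniqueness of the solution, $k^{\pm}=K^{\pm}$.
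\end{proof}

This completes the proof of Theorem \ref{fthm:main}. Now let $R_\mu$ be the quotient of $\C[X]$ by the ideal of all $f$ such that $f(\partial)$ annihilates $\C W\Delta_\mu$.

\begin{cor}[Shoji's conjecture]\label{cor:Shoji}
For all $\la,\mu\in\Par$, we have
$$[R_\mu:L_\la^*]_q=q^{\sa(\mu)}K^-_{\la\mu}(q^{-1}).$$
The socle of $R_\mu$ is $L_\mu^*$. Every graded $A$-module quotient of $\C[X]$ that contains $L_\mu^*$ as a $W$-module surjects onto $R_\mu$.
\end{cor}

\begin{proof}
The pairing $(f,g)\mapsto(f(\partial)g)(0)$ identifies $R_\mu$ with the dual of $A\Delta_\mu$. So the first two assertions follow from Theorems \ref{thm:mod} and \ref{thm:id} and Proposition \ref{prop:emb}. If $\C[X]/\mathcal I$ contains $L_\mu^*$, then the submodule $\mathcal I^\perp\subset\C[y]$ contains $L_\mu$. By Lemma \ref{lem:Specht}, it contains $A\Delta_\mu$. Taking duals gives the surjection.
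\end{proof}

\begin{rem}\label{rem:unique}
Any graded modules $\widetilde M^{\pm}_\mu$ that satisfy parts 2) and 3) of Theorem \ref{fthm:main} are isomorphic to $M^{\pm}_\mu$. Indeed, they have the same composition factors as ours. By induction on $\la$, orthogonality then gives $\Tor^A_\bullet(L_\la,\widetilde M^-_\mu)=0$ for $\la<\mu$. So $\widetilde M^-_\mu$ has head $L_\mu$ and is a quotient of $P^-_\mu$. The kernel of $P^-_\mu\to M^-_\mu$ is generated by copies of $L_\ka$ with $\ka\ge\mu$ in positive degrees, and these map to zero in $\widetilde M^-_\mu$. Thus $\widetilde M^-_\mu$ is a quotient of $M^-_\mu$ of the same dimension. The argument for the sign $+$ is identical. In particular, our modules are the ones considered in \cite{Kat24}.
\end{rem}

\section{Comparison with the parahoric Lie algebra}

Fix $n\ge m$. Let $\mathsf V$ have a basis $b_1,\ldots,b_{n\ell}$ with $n$ vectors of each color, and write $c(i)$ for the color of $b_i$. We give $b_iz^k\in\mathsf V[z]$ the color $c(i)+k$ and the degree $k$. Let
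$$\gp\subset\mathfrak{gl}(\mathsf V)\oplus z\,\mathfrak{sl}(\mathsf V)[z]$$
be the graded Lie algebra of elements that preserve colors. Let $\gp\gmod_m$ be the category of finitely generated graded $\gp$-modules on which the diagonal matrices act semisimply, with weights in $\Z_{\ge0}^{n\ell}$ of sum $m$. The algebra in \cite{Kat24} contains also the central elements $z^{k\ell}\mathrm{Id}$ for $k>0$. A condition on weights does not constrain their action, so it must be prescribed; we simply leave them out.

The $\gp$-module $\bW:=\mathsf V[z]^{\otimes m}$ has a commuting action of $A^+$, in which $X_k$ multiplies the $k$-th factor by $z$. The next result is due to Kato \cite{Kat24}, who extended it from the case $\ell=1$ (\cite{FKM22,Fl21}). We write $\hom$ for the graded space of homomorphisms.

\begin{thm}\label{thm:SW}
The functor $\mathsf{SW}:=\hom_\gp(\bW,-)$ is an equivalence from $\gp\gmod_m$ to the category of finitely generated graded $A$-modules.
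\end{thm}

\begin{proof}
For each color $\bc$, choose distinct indices $j_1,\ldots,j_m$ with $c(j_k)=c_k$. Put $J:=\{j_1,\ldots,j_m\}$, and let $\omega$ be the weight of $b_\bc:=b_{j_1}\otimes\cdots\otimes b_{j_m}$. Let $Q_j\subset\mathsf V[z]$ be the part of color $c(j)$. The part of $\bW$ of color $\bc$ is $\bW_\bc=\bigotimes_kQ_{j_k}$.

We claim that evaluation at $b_\bc$ gives an isomorphism $\hom_\gp(\bW_\bc,M)\cong M_\omega$ for each $M\in\gp\gmod_m$. The claim implies that $\bW$ is projective. It also implies that $\bW$ is a generator, since each simple polynomial $\mathfrak{gl}(n)^{\oplus\ell}$-module of degree $m\le n$ has one of the weights $\omega$. Finally, the weight space $\bW_\omega$ has the basis $\{\sigma X^\alpha b_\bc\}$, where $\sigma\in\gS_m$ and $\alpha\in\Z^m_{\ge0}$. So the claim gives $\hom_\gp(\bW,\bW)=A^+$, and the theorem follows from Morita theory.

To prove the claim, it suffices to show two things: $b_\bc$ generates $\bW_\bc$, and every $M\in\gp\gmod_m$ generated by a vector $v\in M_\omega$ of degree $0$ has graded dimension at most that of $\bW_\bc$. Indeed, $\bW_\bc$ is then the largest quotient in $\gp\gmod_m$ of the module freely generated by a vector of weight $\omega$.

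Pick an index $o\notin J$, which exists because $n\ell>m$. Put $\gk:=\{x\in\gp\mid xb_j=0\text{ for all }j\in J\}$. The map $x\mapsto(xb_j)_{j\in J}$ identifies $\gp/\gk$ with $\bigoplus_{j\in J}Q_j$ as a $\gk$-module; it is onto because traces can be corrected by multiples of $E_{oo}z^k$. Take elements of $\gp$ that represent vectors in $s$ distinct summands $Q_j$, and apply their product to $b_\bc$. The result is the tensor with these vectors in the corresponding $s$ slots, plus tensors that differ from $b_\bc$ in fewer than $s$ slots. By induction on $s$, the vector $b_\bc$ generates $\bW_\bc$.

Next, $\gk v=0$. Indeed, for $j\notin J$ the elements $E_{jj}$ and $E_{ij}z^k$ $(i\ne j)$ of $\gk$ kill $v$ for reasons of weight, and together with their commutators they span $\gk$. So the PBW filtration gives
$$\mathrm{gr}\,M=\Sym\Bigl(\bigoplus_{j\in J}Q_j\Bigr)\Big/\mathcal I$$
for a $\gk$-stable ideal $\mathcal I$. Fix $j\in J$. The ideal contains $b_j\in Q_j$, because $E_{jj}v=v$. It contains the product of any two basis vectors $b_iz^k,\,b_{i'}z^{k'}\in Q_j$ with $i,i'\ne j$, because the weights of $M$ are nonnegative.

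Let $w:=b_oz^a\in Q_j$ with $0\le a<\ell$, and let $h:=b_jz^k\in Q_j$ with $k>0$. The element $x:=E_{jo}z^{k-a}\in\gk$ sends $w$ to $h$. From $x(w^2)=2wh$ we get $wQ_j\subset\mathcal I$. From $x(wu)=hu+w\,x(u)$ for $u\in Q_j$ we then get $hQ_j\subset\mathcal I$. Thus $\Sym^2Q_j\subset\mathcal I$. Hence $\mathrm{gr}\,M$ is a quotient of $\bigotimes_{j\in J}(\C\oplus Q_j/\C b_j)$, which has the same graded dimension as $\bW_\bc$.
\end{proof}

For a finite-dimensional $A$-module $M$, let $M^\vee$ be its dual, formed with the anti-automorphism that fixes the $X_k$ and inverts $W$. Let $\star$ be the corresponding duality on the finite-dimensional objects of $\gp\gmod_m$. We make $M^+_\mu$ a left $A$-module through the isomorphism $A^-\to A^+$ that inverts $\Gamma^m$ and fixes $\gS_m$ and the $X_k$. Define $W_\mu$ and $W^\flat_\mu$ in $\gp\gmod_m$ by
$$\mathsf{SW}(W_\mu)=M^-_\mu,\qquad\mathsf{SW}(W^\flat_{\mu^\vee})=M^+_\mu.$$

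\begin{cor}\label{cor:Kato}
Up to grading shifts, the simple objects of $\gp\gmod_m$ are indexed by $\Par$. Each $W_\mu$ has a simple head and a simple socle, and
$$\mathrm{Ext}^\bullet_{\gp\gmod_m}(W^\flat_\la,W^\star_{\mu^\vee})=0\qquad(\la\ne\mu)$$
for all grading shifts. Moreover,
$$[\mathsf{SW}(W_\mu):L_\la]_q=K^-_{\la\mu},\qquad[\mathsf{SW}(W^\flat_\mu):L_\la]_q=K^+_{\la^\vee\mu^\vee}.$$
\end{cor}

\begin{proof}
By the tensor-hom adjunction, the Ext groups in question are dual to $\Tor^A_\bullet(M^+_{\la^\vee},M^-_{\mu^\vee})$. Now combine Theorems \ref{fthm:main} and \ref{thm:SW}.
\end{proof}

\section{Examples}

By Lemma \ref{lem:const}, the last block $I_{r+1}$ may be dropped when computing multiplicities.

\subsection{$m=1$}
Label $\Par$ by $k=0,\ldots,\ell-1$, where $k$ stands for $\mu=\ve_k$. The module $M^-_k$ is spanned by $1,y,\ldots,y^k$, so $K^-_{jk}=q^{k-j}$ for $j\le k$.

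For the sign $+$, there is one block $[0,k]$, and $G$ is a torus. If $k<\ell-1$, then $\cN_{[0,k]}=\C[t_{10},\ldots,t_{k,k-1}]$. The only polynomial weight of $\cN_{[0,k]}\otimes\C_{\ve_k}$ is $\ve_k$, so $M^+_k=L_k$. If $k=\ell-1$, then there is a further variable $t_{0,\ell-1}$, and the product of all $\ell$ variables is zero. This gives $K^+_{j,\ell-1}=q^{j+1}$ for $j<\ell-1$.

\subsection{$m=2$, $\ell=3$}
For $\mu=((1),(1),\emptyset)$, both signs have the blocks $\{0\}$ and $\{1\}$. We find $\C[Z]=\C[t_{01}]$ for the sign $-$, and $\C[Z]=\C$ for the sign $+$. In the graded Grothendieck group of $W$,
$$[M^-_\mu]=[L_\mu]+q[L_{((2),\emptyset,\emptyset)}],\qquad[M^+_\mu]=[L_\mu].$$

For $\mu=((1,1),\emptyset,\emptyset)$, we have $\Delta_\mu=y_1^3-y_2^3$. For the sign $+$, there is one block $[0,3]$, of dimension vector $(2,1,1)$, and we read off the polynomial constituents of $\cN_{[0,3]}\otimes\det V_0$. The result is
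\begin{align*}
[M^-_\mu]&=[L_\mu]+q[L_{((1),\emptyset,(1))}]+q^2[L_{((1),(1),\emptyset)}]+q^3[L_{((2),\emptyset,\emptyset)}],\\
[M^+_\mu]&=[L_\mu]+q[L_{((1),(1),\emptyset)}]+q^2[L_{((1),\emptyset,(1))}]+q^3[L_{((2),\emptyset,\emptyset)}].
\end{align*}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Bez03} R.~Bezrukavnikov. Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone. {\em Represent. Theory}, 7:1--18, 2003.

\bibitem{Bot57} R.~Bott. Homogeneous vector bundles. {\em Ann. of Math. (2)}, 66:203--248, 1957.

\bibitem{Bry89} R.~K. Brylinski. Limits of weight spaces, Lusztig's $q$-analogs, and fiberings of adjoint orbits. {\em J. Amer. Math. Soc.}, 2:517--533, 1989.

\bibitem{DP81} C.~De Concini and C.~Procesi. Symmetric functions, conjugacy classes and the flag variety. {\em Invent. Math.}, 64:203--219, 1981.

\bibitem{FKM22} E.~Feigin, A.~Khoroshkin, and I.~Makedonskyi. Duality theorems for current groups. {\em Israel J. Math.}, 248:441--479, 2022.

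\bibitem{FKM23} E.~Feigin, A.~Khoroshkin, and I.~Makedonskyi. Parahoric Lie algebras and parasymmetric Macdonald polynomials. arXiv:2311.12673.

\bibitem{FKMO} E.~Feigin, A.~Khoroshkin, I.~Makedonskyi, and D.~Orr. Peter--Weyl theorem for Iwahori groups and highest weight categories. arXiv:2307.02124.

\bibitem{FI18} M.~Finkelberg and A.~Ionov. Kostka--Shoji polynomials and Lusztig's convolution diagram. {\em Bull. Inst. Math. Acad. Sinica (N.S.)}, 13:31--42, 2018.

\bibitem{Fl21} Y.~Z. Flicker. Affine Schur duality. {\em J. Lie Theory}, 31:681--718, 2021.

\bibitem{HS77} R.~Hotta and T.~A. Springer. A specialization theorem for certain Weyl group representations and an application to the Green polynomials of unitary groups. {\em Invent. Math.}, 41:113--127, 1977.

\bibitem{Hu18} Y.~Hu. Higher cohomology vanishing of line bundles on generalized Springer resolution. {\em Funct. Anal. Appl.}, 52:214--223, 2018.

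\bibitem{Jan03} J.~C. Jantzen. {\em Representations of Algebraic Groups}. Second edition, Amer. Math. Soc., 2003.

\bibitem{Kat15} S.~Kato. A homological study of Green polynomials. {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 48:1035--1074, 2015.

\bibitem{Kat17} S.~Kato. An algebraic study of extension algebras. {\em Amer. J. Math.}, 139:567--615, 2017.

\bibitem{Kat24} S.~Kato. Kostka polynomials of $G(\ell,1,m)$. arXiv:2404.06268.

\bibitem{Lus91} G.~Lusztig. Quivers, perverse sheaves, and quantized enveloping algebras. {\em J. Amer. Math. Soc.}, 4:365--421, 1991.

\bibitem{OS22} D.~Orr and M.~Shimozono. Quiver Hall--Littlewood functions and Kostka--Shoji polynomials. {\em Pacific J. Math.}, 319:397--437, 2022.

\bibitem{Sho01} T.~Shoji. Green functions associated to complex reflection groups. {\em J. Algebra}, 245:650--694, 2001.

\bibitem{Sho04} T.~Shoji. Green functions attached to limit symbols. {\em Adv. Stud. Pure Math.}, 40:443--467, 2004.

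\bibitem{Sho18} T.~Shoji. Kostka functions associated to complex reflection groups and a conjecture of Finkelberg--Ionov. {\em Sci. China Math.}, 61:353--384, 2018.

\bibitem{Tan82} T.~Tanisaki. Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups. {\em T\^ohoku Math. J.}, 34:575--585, 1982.

\bibitem{Wey03} J.~Weyman. {\em Cohomology of Vector Bundles and Syzygies}. Cambridge Tracts in Math. 149, Cambridge Univ. Press, 2003.

\end{thebibliography}}
\end{document}
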